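\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\def\k{\mathbf{k}}
\def\bb{\mathbf{b}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cyc{\mathrm{cyc}}
\def\dq{{\overline{Q}}}
\def\eps{\varepsilon}

\begin{document}
\title[Torsion in $HH_0$ of preprojective algebras]{Torsion in the zeroth
Hochschild homology of preprojective algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Schedler's theorem that, for a connected quiver
  which is neither Dynkin nor extended Dynkin, the torsion in the zeroth
  Hochschild homology of the integral preprojective algebra consists of one
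  copy of $\Z/p$ in each degree $2p^\ell$, for $p$ prime and $\ell\geq1$.
  This includes the conjecture of Hesselholt and Rains. All quivers and all
  primes are treated by the same argument, with no computer calculation. The
  main step shows that, in characteristic $p$, an element of degree greater
  than two of the defining ideal whose cyclic derivatives vanish is, up to
  commutators, the $p$-th power of an element of that ideal. What we need about
  the preprojective algebra itself follows from one inequality between
  dimensions weighted by the Perron--Frobenius eigenvector of the quiver.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}
For a ring $A$, write $[A,A]$ for the additive subgroup generated by the
commutators, and $A_\cyc:=A/[A,A]=HH_0(A)$. Even when $A$ is free as an abelian
group, $A_\cyc$ can have torsion. A basic example is
\[
\Pi:=\Z\langle x_1,\ldots,x_n,y_1,\ldots,y_n\rangle/(r),\qquad
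r:=\sum_{i=1}^n[x_i,y_i],\qquad n\geq2.
\]
Fix a prime $p$ and $\ell\geq1$. Since $r$ is a sum of commutators, the class
of $r^{p^\ell}$ in the free abelian group of cyclic words is divisible by $p$.
Dividing by $p$ and projecting to $\Pi_\cyc$ gives a class $r^{(p^\ell)}$ of
degree $2p^\ell$ which is killed by $p$. Hesselholt and Rains conjectured that
these classes are nonzero and account for all of the torsion of $\Pi_\cyc$. The
question comes from Hesselholt's Witt vectors of noncommutative rings \cite{H}:
the $r^{(p^\ell)}$ are the ghost components of a universal element in the
kernel of the Verschiebung (see \cite[\S2]{S}).

Schedler \cite{S} proved the conjecture, together with its extension to
quivers. Our purpose is to give a much simpler proof of his theorem, in its
full generality.

\subsection{Quiver generalization}
Let $Q$ be a finite connected quiver with vertex set $Q_0$ and arrow set $Q_1$.
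Loops and multiple arrows are allowed. The double $\dq$ has, besides each
$a\in Q_1$, an arrow $a^*$ in the opposite direction. Let $P_\dq$ be the path
algebra of $\dq$ over $\Z$, graded by length, and put
\[
r:=\sum_{a\in Q_1}(aa^*-a^*a),\qquad \Pi_Q:=P_\dq/(r),\qquad
\Lambda_Q:=(\Pi_Q)_\cyc .
\]
Thus $\Pi_Q$ is the preprojective algebra of $Q$. As before, the class
$[r^{p^\ell}]$ is divisible by $p$ in the free abelian group $(P_\dq)_\cyc$
(see \S\ref{ss:classes}). We let $r^{(p^\ell)}\in\Lambda_Q$ be the image of
$\frac1p[r^{p^\ell}]$, so that $p\,r^{(p^\ell)}=0$.

We call $Q$ \emph{wild} if its underlying graph is neither a Dynkin diagram of
type $ADE$ nor an extended one. A single vertex with one loop counts as the
extended Dynkin diagram $\tilde A_0$.

\begin{thm}[Schedler \cite{S}]\label{mt}
  Let $Q$ be wild and let $p$ be any prime. Then the subgroup of elements of
  $\Lambda_Q$ killed by a power of $p$ is
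  \[
  \bigoplus_{\ell\geq1}\,(\Z/p)\cdot r^{(p^\ell)} .
  \]
  That is, each $r^{(p^\ell)}$ is nonzero, these classes generate the
  $p$-torsion, and no element of $\Lambda_Q$ has order $p^2$.
\end{thm}

The Hesselholt--Rains conjecture is the case of one vertex and $n\geq2$ loops.

\begin{rem}
  Each $(\Lambda_Q)_n$ is finitely generated. So the theorem implies that
  $\dim(\Lambda_Q\otimes\F_p)_n-\dim(\Lambda_Q\otimes\Q)_n$ is one when
  $n=2p^\ell$ with $\ell\geq1$, and zero otherwise. The dimensions in
  characteristic zero were found by Etingof and Ginzburg \cite{EG}.
\end{rem}

\subsection{Strategy of proof of Theorem \ref{mt}}
The proof in \cite{S}, which is the only earlier one we know of, chooses an
extended Dynkin subquiver and computes with bases adapted to it. Good primes
are handled through the McKay correspondence, and types $\tilde A$ and
$\tilde D$ through the Diamond Lemma. Seven pairs consisting of a type
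$\tilde E$ and a bad prime remain, and these need the necklace Lie bracket,
Poisson homology, and calculations in Magma. That approach also yields explicit
bases and the torsion for Dynkin and extended Dynkin quivers, which we do not
consider here.

We study the ideal of relations instead of the quotient. Let $P$ be the path
algebra of $\dq$ over $\F_p$, let $I=(r)\subset P$, and let $A=P/I$. There are
three steps.
\begin{enumerate}
\item Left multiplication by the arrows enlarges the weighted dimension of a
  subspace of $A_n$ by a factor of at least $q>1$, where $q+q^{-1}$ is the
  spectral radius of $\dq$ (Lemma \ref{expand}). From this we deduce that
  $I^{m-1}/I^m$ is the $m$-th tensor power of $A$ over $A_0$, and that the
  center of $A$ consists of scalars.
\item Suppose $g\in I$ has degree greater than two and its cyclic derivatives
  vanish. By (1), the leading term of $g$ in the $I$-adic filtration is killed
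  by summing over cyclic rotations, which forces it to be a $p$-th power.
  Repeating, we get $g\equiv h^p$ modulo $[I,P]$, with $h\in I$ (Proposition
  \ref{key}).
\item Both halves of the theorem follow from (2) by extracting $p$-th roots.
  A $p$-torsion class of $\Lambda_Q$ gives an element of $I\cap[P,P]$, whose
  successive roots end at a multiple of $r$. If $r^{(p^\ell)}$ vanished modulo
  $p$, then so would $r^{(p)}$, and one derivative rules this out.
\end{enumerate}

The \emph{statements} in step (1) are known, and are attributed where they
appear. We prove them anew, since they come quickly from Lemma \ref{expand} and
this makes the argument self-contained. Step (2) combines two existing ideas.
The use of the $I$-adic filtration of a free algebra, and of cyclic tensor
powers of $I/I^2$, to study commutator quotients goes back to Quillen
\cite{Qu}. The fact that the kernel of the norm on a cyclic tensor power
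consists of $p$-th powers is the mechanism behind Kaledin's noncommutative
Cartier isomorphism \cite{Ka}. That the classes $r^{(p^\ell)}$ are related by
$p$-th powers was observed and used in \cite{S}. We use no result of these
papers. The only facts quoted without proof are the standard ones on graphs and
nonnegative matrices in \S\ref{ss:not}.

\subsection{Outline of the paper}
Step (1) is carried out in \S\ref{s:field}, over an arbitrary field. In
\S\ref{s:der} we recall cyclic derivatives and $p$-th power maps and prove (2).
Finally, in \S\ref{s:proof}, we return to the integers and deduce Theorem
\ref{mt}.

\subsection{Notation and Definitions}\label{ss:not}
From now on $Q$ is wild, and ``arrow'' means an arrow of $\dq$. An arrow $a$
runs from $a_s$ to $a_t$, and $a^{**}:=a$. Paths are multiplied from left to
right, and $e_i$ is the path of length zero at $i$. Put $\eps_a:=1$ and
$\eps_{a^*}:=-1$ for $a\in Q_1$. Then $r=\sum_a\eps_a\,aa^*$, summed over all
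arrows. Note that $r$ commutes with every $e_i$.

The class of an element $x$ in a commutator quotient is written $[x]$. Over any
coefficient ring, the commutator quotient of the path algebra is free on the
closed paths taken up to rotation. The degree $n$ part of a graded module $M$
is $M_n$, and it is understood to be zero unless $n$ is a nonnegative integer.

Given a field $\k$, we write
\[
P:=P_\dq\otimes\k,\qquad I:=PrP,\qquad A:=P/I,\qquad R:=P_0=A_0,\qquad
V:=P_1=A_1 .
\]
We set $I^0:=P$, and $A^{\otimes m}$ always means a tensor power over $R$. For
subspaces $H,H'\subseteq P$, we let $[H,H']$ be the span of the commutators
$[x,y]$ with $x\in H$ and $y\in H'$.

Let $C_{ij}$ be the number of arrows of $\dq$ from $i$ to $j$. The matrix $C$
is symmetric, nonnegative and irreducible. By the Perron--Frobenius theorem
\cite[Theorem 8.8.1]{GR}, its spectral radius $\lambda$ is an eigenvalue with
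an eigenvector $v$ all of whose entries are positive, and every matrix
$C'\neq C$ with $0\leq C'\leq C$ entrywise has spectral radius less than
$\lambda$. A wild quiver properly contains an extended Dynkin quiver, and the
matrix of the latter has the eigenvalue $2$ (see, e.g., \cite[\S4]{CB}). Hence
$\lambda>2$, and we can write
\[
Cv=\lambda v,\qquad \lambda=q+q^{-1},\qquad q>1 .
\]
This inequality is the only way in which wildness will be used.

\section{The preprojective algebra over a field}\label{s:field}
In this section the field $\k$ is arbitrary.

\subsection{An expansion inequality}
Define the \emph{weight} of a finite-dimensional left $R$-module $U$ by
\[
w(U):=\sum_{i\in Q_0}v_i\dim e_iU .
\]
It is additive in exact sequences and positive on nonzero modules. Since
$V\otimes_RU=\bigoplus_a a\otimes e_{a_t}U$, we have
$w(V\otimes_RU)=\lambda\,w(U)$. For a left $R$-submodule $U\subseteq A_n$, let
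$VU\subseteq A_{n+1}$ be the span of the products, and put
\[
\beta(U):=w(VU)-q\,w(U).
\]

\begin{lemma}\label{expand}
  For every $n\geq0$ and every left $R$-submodule $U\subseteq A_n$,
  \[
  0\leq\beta(U)\leq q^{-1}w(U),\qquad \beta(VU)\leq q^{-1}\beta(U).
  \]
  In particular, $Vx\neq0$ for every nonzero $x\in A$.
\end{lemma}
\begin{proof}
  Because $I_{n+1}=VI_n+rP_{n-1}$, multiplication gives an exact sequence of
  $R$-bimodules
  \begin{equation}\label{koszul}
  A_{n-1}\xrightarrow{\ \iota\ }V\otimes_RA_n\longrightarrow A_{n+1}
  \longrightarrow0,\qquad \iota(x):=\sum_a\eps_a\,a\otimes a^*x .
  \end{equation}
  Let $U':=\{x\in A_{n-1}\mid Vx\subseteq U\}$, a left $R$-submodule. We have
  $\iota(x)\in V\otimes_RU$ exactly when $x\in U'$. So the kernel of
  $V\otimes_RU\to VU$ is $\iota(U')$.

  We prove $\beta(U)\geq0$ by induction on $n$, starting from $A_{-1}=0$, where
  there is nothing to prove. If $x\in A_{n-1}$ and $\iota(x)=0$, then $Vx=0$.
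  The inductive hypothesis gives $0\leq\beta(Rx)=-q\,w(Rx)$, so $x=0$. Thus
  $\iota$ is injective, and $w(VU)=\lambda\,w(U)-w(U')$. In other words,
  \begin{equation}\label{betafla}
  \beta(U)=q^{-1}w(U)-w(U').
  \end{equation}
  The inductive hypothesis also gives $q\,w(U')\leq w(VU')\leq w(U)$, so
  $\beta(U)\geq0$. This completes the induction, and we have seen along the way
  that $Vx=0$ implies $x=0$.

  The upper bound on $\beta(U)$ is clear from \eqref{betafla}. Applying
  \eqref{betafla} to $VU$, and using $(VU)'\supseteq U$, we get
  $\beta(VU)\leq q^{-1}w(VU)-w(U)=q^{-1}\beta(U)$.
\end{proof}

The anti-automorphism of $P$ given by $e_i\mapsto e_i$ and $a\mapsto a^*$ fixes
$r$. So the lemma has a mirror image. Put $w'(U):=\sum_iv_i\dim Ue_i$ for a
right $R$-submodule $U\subseteq A_n$. Then
\begin{equation}\label{right}
w'(UV)\geq q\,w'(U).
\end{equation}

\begin{rem}
  Passing to the cokernel in \eqref{koszul} is a reflection functor, and the
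  lemma can be viewed as a form of slope stability for preprojective
  representations. See \cite{Re} for other connections between stability,
  expansion, and the spectrum of a quiver.
\end{rem}

\subsection{Hilbert series and powers of the ideal}
For a graded $R$-bimodule $M$ with finite-dimensional components, let $h(M)$ be
the matrix with entries $\sum_n\dim(e_iM_ne_j)\,t^n$. It is multiplicative for
$\otimes_R$. Part (i) below is a theorem of Etingof and Eu \cite{EE}. Part (ii)
says that $A$ is a noncommutative complete intersection in the sense of
\cite{EG}, and its derivation from (i) follows Anick \cite{An}; compare
\cite[\S5]{S}.

\begin{prop}\label{ncci}
  \begin{enumerate}
  \item[(i)] One has $h(A)=(1-Ct+t^2)^{-1}$. Consequently $\Pi_Q$ is
    torsion-free.
  \item[(ii)] For every $m\geq1$, there is an isomorphism of $A$-bimodules
    \[
    A^{\otimes m}\longrightarrow I^{m-1}/I^m,\qquad
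    x_1\otimes\cdots\otimes x_m\longmapsto x_1rx_2r\cdots rx_m .
    \]
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) The map $\iota$ in \eqref{koszul} is injective, so
  $(1-Ct+t^2)h(A)=1$. Hence the finitely generated group $(\Pi_Q)_n$ has the
  same dimension after tensoring with any field, and is therefore free.

  (ii) Since $r$ commutes with $R$, these maps are well defined. They are
  surjective, and the $m$-th one raises degrees by $2(m-1)$. As $I^m$ is zero
  in degrees below $2m$, the Hilbert series of the targets add up to
  $h(P)=(1-Ct)^{-1}$. Those of the shifted sources add up to
  \[
  \sum_{m\geq1}t^{2(m-1)}h(A)^m=\bigl(h(A)^{-1}-t^2\bigr)^{-1}=(1-Ct)^{-1}
  \]
  as well. So every one of the maps is injective.
\end{proof}

\subsection{The center}
In characteristic zero the next result is \cite[Proposition 8.2.2]{CBEG}, and
another proof is in \cite{EG}. In arbitrary characteristic it is, as far as we
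know, due to Schedler, in the longer first arXiv version of \cite{S}. The
argument below was suggested by Kerner's lemma that
$\operatorname{Hom}(\tau^mX,Y)=0$ for $m\gg0$ when $X$ and $Y$ are regular
modules over a wild hereditary algebra \cite{Ke}, but it does not use that
lemma.

\begin{prop}\label{center}
  The algebra $A$ has no nonzero homogeneous central element of positive
  degree.
\end{prop}
\begin{proof}
  Suppose $z\in A_d$ is central and nonzero, with $d>0$. Let $J:=Az=zA$. Among
  the vertices $i$ with $e_iz\neq0$, choose one, $j$, for which $v_j$ is
  smallest. Since $e_iJ=e_izA$, every nonzero left $R$-submodule of any $J_m$
  has weight at least $v_j$.

  For $m\geq d$ we have $J_{m+1}=VJ_m$, so $\beta(J_m)\to0$ by Lemma
  \ref{expand}. Fix $n\geq d$ such that
  \begin{equation}\label{Jsmall}
  \beta(J_m)<(1-q^{-1})\,v_j\qquad\text{for all }m\geq n.
  \end{equation}

  We claim that there is $u\in e_jA_n$ with $u\notin J$ and $zu\neq0$. By
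  \eqref{right}, $ze_jA_n\neq0$. Also $e_jA_{n-d}\neq0$ by \eqref{right}, and
  therefore
  \[
  w'(e_jJ_n)=w'(e_jA_{n-d}\,z)\leq w'(e_jA_{n-d})<w'(e_jA_n).
  \]
  So each of the two conditions on $u$ excludes a proper subspace of $e_jA_n$.
  No vector space is a union of two proper subspaces, and the claim follows.

  Let $N:=Au$. Then $N_n=\k u$ has weight $v_j$, and $N_{m+1}=VN_m$ for
  $m\geq n$. By Lemma \ref{expand},
  \begin{equation}\label{Nsmall}
  \beta(N_m)\leq q^{-1}v_j\qquad\text{for all }m\geq n.
  \end{equation}
  Now $N_n\cap J_n=0$, whereas $0\neq zu\in N_{n+d}\cap J_{n+d}$. So there is
  an $m\geq n$ with $N_m\cap J_m=0$ and $N_{m+1}\cap J_{m+1}\neq0$. For this
  $m$, \eqref{Jsmall} and \eqref{Nsmall} give
  \[
  \beta(N_m+J_m)=\beta(N_m)+\beta(J_m)-w(N_{m+1}\cap J_{m+1})
  <q^{-1}v_j+(1-q^{-1})v_j-v_j=0 .
  \]
  This contradicts Lemma \ref{expand}.
\end{proof}

We will use the preceding results in the following form.

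\begin{cor}\label{commute}
  Let $m\geq1$, and let $Y\in I^{m-1}$ be homogeneous of positive degree and
  commute with $R$. If $[a,Y]\in I^m$ for every arrow $a$, then $Y\in I^m$.
\end{cor}
\begin{proof}
  For $m=1$ this is Proposition \ref{center}. Let $m\geq2$. Using Proposition
  \ref{ncci}.(ii), write the class of $Y$ as $\sum_sY_s$ with
  $Y_s\in A_s\otimes_RA^{\otimes(m-1)}$. Right multiplication preserves $s$,
  and left multiplication by an arrow raises it by one. If $s$ is the largest
  index with $Y_s\neq0$, it follows that $VY_s=0$. But as a left $A$-module,
  $A^{\otimes m}$ is a direct sum of modules of the form $Ae_i$. So $Y_s=0$ by
  the last assertion of Lemma \ref{expand}, a contradiction.
\end{proof}

\section{Cyclic derivatives and $p$-th powers}\label{s:der}
For the rest of the paper, $p$ is a prime and $\k=\F_p$.

\subsection{Recollections}
We first recall the cyclic derivatives of \cite{RSS}. Their definition and the
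formulas \eqref{leibniz} and \eqref{dr} are valid over $\Z$ as well as over
$\F_p$. For an arrow $a$, a path $x=a_1\cdots a_n$, and any element $y$, put
\[
\partial_a(x;y):=\sum_{j:\ a_j=a}
e_{a_t}\,a_{j+1}\cdots a_n\;y\;a_1\cdots a_{j-1}\,e_{a_s}.
\]
Extend linearly in $x$, and let $\partial_ax:=\partial_a(x;1)$. Sorting the
occurrences of $a$ in a product by the factor in which they lie gives
\begin{equation}\label{leibniz}
\partial_a(x_1\cdots x_m)=\sum_{j=1}^m
\partial_a(x_j;\,x_{j+1}\cdots x_m\,x_1\cdots x_{j-1}).
\end{equation}
In particular, $\partial_a$ kills commutators, so it is defined on the
commutator quotient. The arrow $a$ occurs in $r$ through the terms
$\eps_a(aa^*-a^*a)$, so
\begin{equation}\label{dr}
\partial_a(r;y)=\eps_a\,[a^*,y]\qquad\text{if $y$ commutes with all the $e_i$.}
\end{equation}
Since $\partial_a(x;y)\in PyP$, it also follows from \eqref{leibniz} that
\begin{equation}\label{dvan}
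\partial_a(I^{m+1})\subseteq I^m,\qquad
\partial_a(x^p)=p\,\partial_a(x;x^{p-1})=0\quad\text{for all }x\in P .
\end{equation}

Next we recall the standard $p$-th power map, in a version for ideals.

\begin{lemma}\label{frob}
  For every two-sided ideal $H\subseteq P$, the rule $x\mapsto x^p$ induces an
  $\F_p$-linear endomorphism $\Phi$ of $H/[H,P]$. For $H=P$, the map
  $\Phi:P_\cyc\to P_\cyc$ is injective.
\end{lemma}
\begin{proof}
  Let $x,y\in H$. In the expansion of $(x+y)^p$, the words other than $x^p$ and
  $y^p$ fall into rotation orbits of size $p$, and words in the same orbit are
  congruent modulo $[H,P]$. So $x\mapsto x^p$ is additive as a map
  $H\to H/[H,P]$. It kills $[H,P]$, because
  $(xy)^p-(yx)^p=[x,\,y(xy)^{p-1}]$ for $x\in H$ and $y\in P$. Finally, on the
  basis of $P_\cyc$ given by closed paths up to rotation, $\Phi$ is the
  injective map $[\gamma]\mapsto[\gamma^p]$.
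\end{proof}

\subsection{Elements of $I$ with vanishing derivatives}
The following is the main step of the proof.

\begin{prop}\label{key}
  Let $g\in I_n$ with $n>2$, and let $m\geq0$. If $\partial_ag\in I^m$ for
  every arrow $a$, then there is $h\in I_{n/p}$ such that
  \[
  g\equiv h^p\pmod{[I,P]+I^{m+1}}.
  \]
  In particular, if all $\partial_ag$ vanish, then $g\equiv h^p$ modulo
  $[I,P]$ for some $h\in I_{n/p}$.
\end{prop}
\begin{proof}
  The second assertion is the first with $m=n$. We prove the first by induction
  on $m$. For $m=0$ take $h=0$. Let $m\geq1$. By the inductive hypothesis, we
  can subtract from $g$ a $p$-th power of an element of $I_{n/p}$ and an
  element of $[I,P]_n$ so that the result lies in $I^m$. This does not change
  the $\partial_ag$. Since $\Phi$ is additive, we may therefore assume that
  $g\in I^m$.

  Choose a set $\mathcal B$ of paths which maps bijectively to a basis of $A$.
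  Call a tuple $\bb=(b_1,\ldots,b_m)\in\mathcal B^m$ \emph{closed} if each
  $b_j$ ends where $b_{j+1}$ begins, with indices read modulo $m$. The group
  $\Z/m$ acts on closed tuples by rotation. Put
  \[
  W(\bb):=rb_1\,rb_2\cdots rb_m\in I^m,\qquad
  Y(\bb):=b_1\,rb_2\cdots rb_m\in I^{m-1}.
  \]
  The $Y(\bb)$, for $\bb$ closed, commute with $R$. By Proposition
  \ref{ncci}.(ii), they are linearly independent modulo $I^m$.

  We first expand $g$ modulo $[I,P]+I^{m+1}$. The ideal $I^m$ is spanned by
  products $x_0rx_1\cdots rx_m$. Modulo $[I,P]$ we can move $x_0$ to the right
  end, and then modulo $I^{m+1}$ we can expand the $m$ factors other than $r$
  in terms of $\mathcal B$. This leaves a combination of elements $W(\bb)$. If
  $\bb$ is not closed, then $W(\bb)$ is either zero or lies in $e_iIe_j$ with
  $i\neq j$, and in the latter case $W(\bb)=[e_i,W(\bb)]\in[I,P]$. Rotating a
  closed tuple also changes $W(\bb)$ only by an element of $[I,P]$. Thus
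  \begin{equation}\label{gexp}
  g\equiv\sum_\bb c_\bb\,W(\bb)\pmod{[I,P]+I^{m+1}},\qquad c_\bb\in\F_p,
  \end{equation}
  where $\bb$ runs over representatives of the orbits of closed tuples with
  $W(\bb)$ of degree $n$.

  Now we differentiate. The map $\partial_a$ sends $[I,P]+I^{m+1}$ into $I^m$.
  Apply \eqref{leibniz} to the $2m$ factors of $W(\bb)$. The term coming from a
  factor $b_j$ still contains $m$ copies of $r$, so it lies in $I^m$. The terms
  coming from the factors $r$ are given by \eqref{dr}. Hence
  \[
  \partial_ag\equiv\eps_a\,[a^*,Y]\pmod{I^m},\qquad\text{where}\quad
  Y:=\sum_\bb c_\bb\sum_{\sigma\in\Z/m}Y(\sigma\bb).
  \]
  By hypothesis, then, $[a^*,Y]\in I^m$ for every arrow $a$. Since $Y$ has
  degree $n-2>0$, Corollary \ref{commute} gives $Y\in I^m$.

  The coefficient of $Y(\bb)$ in $Y$ is $c_\bb$ times the order of the
  stabilizer of $\bb$ in $\Z/m$. By linear independence, whenever
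  $c_\bb\neq0$, this order is divisible by $p$. In that case $p\mid m$ and
  $\bb$ is invariant under rotation by $m/p$, so that $W(\bb)=h_\bb^p$ with
  $h_\bb:=rb_1\cdots rb_{m/p}\in I_{n/p}$. By \eqref{gexp} and Lemma
  \ref{frob}, we can take $h=\sum_{c_\bb\neq0}c_\bb h_\bb$.
\end{proof}

\begin{cor}\label{kernel}
  The space $(I\cap[P,P])/[I,P]$ is spanned by the elements $r^{p^\ell}$, for
  $\ell\geq0$.
\end{cor}
\begin{proof}
  These elements lie in $[P,P]$, because $[r^{p^\ell}]=\Phi^\ell[r]=0$ in
  $P_\cyc$. Conversely, let $g\in I_n\cap[P,P]$, so that all $\partial_ag$
  vanish. We use induction on $n$. If $n<2$, then $g=0$. If $n=2$, then $g=rc$
  with $c\in R$, and $0=\partial_ag=\eps_a[a^*,c]$ for every arrow $a$. Since
  $Q$ is connected, $c$ is a scalar.

  If $n>2$, Proposition \ref{key} gives $h\in I_{n/p}$ with $g\equiv h^p$
  modulo $[I,P]$. Then $\Phi[h]=[g]=0$ in $P_\cyc$, so $h\in[P,P]$ by Lemma
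  \ref{frob}. By induction, $h$ is congruent modulo $[I,P]$ to a multiple of
  some $r^{p^\ell}$. Applying $\Phi$ on $I/[I,P]$, we see that $g$ is congruent
  to the same multiple of $r^{p^{\ell+1}}$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{s:proof}
Let $L:=(P_\dq)_\cyc$, a free abelian group, and let $I_\Z\subset P_\dq$ be the
ideal generated by $r$. Then $\Lambda_Q$ is the quotient of $L$ by the image of
$I_\Z$. A bar denotes reduction modulo $p$. We have $L/pL=P_\cyc$, and
$\Lambda_Q/p\Lambda_Q$ is the quotient of $P_\cyc$ by the image of $I$.

\subsection{The classes $r^{(p^\ell)}$ are nonzero modulo $p$}\label{ss:classes}
Since $[r^{p^\ell}]=0$ in $P_\cyc$, we may define
$\rho_\ell:=\frac1p[r^{p^\ell}]\in L$ for $\ell\geq1$. Its image in $\Lambda_Q$
is $r^{(p^\ell)}$. The following relation is noted in \cite[\S1]{S}. We include
a proof.

\begin{lemma}\label{rho}
  For all $\ell\geq1$, one has $\bar\rho_{\ell+1}=\Phi(\bar\rho_\ell)$ in
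  $P_\cyc$.
\end{lemma}
\begin{proof}
  Let $\phi$ be the endomorphism of $L$ sending $[\gamma]$ to $[\gamma^p]$ for
  each closed path $\gamma$. It reduces to $\Phi$ modulo $p$. Put $n:=p^\ell$.
  It suffices to show that $[r^{pn}]\equiv\phi[r^n]$ modulo $p^2L$.

  For a sequence $s=(a_1,\ldots,a_n)$ of arrows, let
  $\gamma_s:=a_1a_1^*\cdots a_na_n^*$ and
  $\eps_s:=\eps_{a_1}\cdots\eps_{a_n}$. Then $[r^n]=\sum_s\eps_s[\gamma_s]$,
  and the summand is unchanged when $s$ is rotated. Expand $[r^{pn}]$ in the
  same way. A sequence of length $pn$ is either a $p$-fold repetition, or has a
  rotation orbit of size $pn$, which is divisible by $p^2$. Hence
  \[
  [r^{pn}]-\phi[r^n]\equiv\sum_s(\eps_s^p-\eps_s)\,[\gamma_s^p]\pmod{p^2L},
  \]
  summed over sequences of length $n$. Each coefficient $\eps_s^p-\eps_s$ is
  divisible by $p$. It is zero if $s$ is constant, since then
  $\eps_s=(\pm1)^{p^\ell}$. The nonconstant sequences fall into rotation orbits
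  of sizes divisible by $p$. So the sum lies in $p^2L$.
\end{proof}

\begin{prop}\label{nonzero}
  For all $\ell\geq1$, one has $r^{(p^\ell)}\notin p\Lambda_Q$.
\end{prop}
\begin{proof}
  Otherwise, take the least $\ell\geq1$ for which $\bar\rho_\ell=[g]$ in
  $P_\cyc$ for some $g\in I_{2p^\ell}$.

  Suppose $\ell\geq2$. By Lemma \ref{rho}, $[g]$ is the class of a $p$-th
  power, so all $\partial_ag$ vanish by \eqref{dvan}. By Proposition \ref{key},
  $[g]=\Phi[h]$ for some $h\in I_{2p^{\ell-1}}$. Since $\Phi$ is injective on
  $P_\cyc$, we get $\bar\rho_{\ell-1}=[h]$, against the choice of $\ell$.

  Suppose $\ell=1$. Over $\Z$, \eqref{leibniz} and \eqref{dr} give
  $\partial_a(r^p)=p\,\eps_a[a^*,r^{p-1}]$. Dividing by $p$ and then reducing
  modulo $p$, we find
  \begin{equation}\label{drho}
  \partial_ag=\eps_a\,[a^*,r^{p-1}]\in I^{p-1}.
  \end{equation}
  By Proposition \ref{key} with $m=p-1$, the element $g$ is congruent modulo
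  $[I,P]$ to the sum of a $p$-th power and an element of $(I^p)_{2p}$. The
  latter is a $p$-th power too, since it has the form $cr^p=(cr)^p$ with
  $c\in R$. So all $\partial_ag$ vanish, and \eqref{drho} says that $r^{p-1}$
  commutes with every arrow. Corollary \ref{commute} then gives
  $r^{p-1}\in I^p$. This is impossible, because $r^{p-1}$ is a nonzero element
  of $P$ of degree less than $2p$. (It is nonzero because it contains the path
  $(aa^*)^{p-1}$ with coefficient $\pm1$, for any arrow $a$.)
\end{proof}

\subsection{The classes $r^{(p^\ell)}$ generate the $p$-torsion}
\begin{prop}\label{generate}
  Let $x\in(\Lambda_Q)_n$ satisfy $px=0$. If $n=2p^\ell$ with $\ell\geq1$, then
  $x$ is a multiple of $r^{(p^\ell)}$. Otherwise $x=0$.
\end{prop}
\begin{proof}
  Lift $x$ to $f\in L_n$. Then $pf=[g]$ for some $g\in(I_\Z)_n$, and so
  $\bar g\in I\cap[P,P]$. By Corollary \ref{kernel}, we can write
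  \[
  g=c\,r^{p^\ell}+u+pg',\qquad c\in\Z,\quad \ell\geq0,\quad
  u\in[I_\Z,P_\dq],\quad g'\in P_\dq,
  \]
  where $c=0$ unless $n=2p^\ell$. This shows that $pg'\in I_\Z$. As $\Pi_Q$ is
  torsion-free (Proposition \ref{ncci}), $g'\in I_\Z$. In $L$ we now have
  $p(f-[g'])=c\,[r^{p^\ell}]$. If $c=0$ or $\ell=0$, the right side vanishes,
  so $f=[g']$ and $x=0$. Otherwise $f-[g']=c\rho_\ell$, and
  $x=c\,r^{(p^\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
  The classes $r^{(p^\ell)}$ are killed by $p$ and lie in distinct degrees.
  They are nonzero by Proposition \ref{nonzero}, and they span the kernel of
  multiplication by $p$ by Proposition \ref{generate}. If $\Lambda_Q$ had an
  element of order $p^2$, it would have a homogeneous one, $y$. Then
  $py=c\,r^{(p^\ell)}$ for some $\ell\geq1$ and some $c$ prime to $p$. This
  would put $r^{(p^\ell)}$ in $p\Lambda_Q$, contradicting Proposition
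  \ref{nonzero}.
\end{proof}

\end{document}
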